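\documentclass[prd,amsmath,amssymb,onecolumn,aps]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Complete Energy Injection from Quantum Pressure and Its Sharp Damping Limit in the Gross-Pitaevskii Model of Neutron Star Glitches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulsar glitches are often modeled by spinning down a pinned superfluid that obeys the damped Gross-Pitaevskii equation. Recent simulations suggest that quantum pressure feeds energy back into incompressible flow once the rotation has stopped. They leave open how much energy can be converted and how damping limits the conversion. We answer both questions analytically in two dimensions. For any bounded pinning potential and any repulsive interaction strength, a weakly damped condensate at rest can convert a fraction of its energy arbitrarily close to one from quantum pressure into incompressible flow. The spectrum of this flow can be prescribed, including $k^{-5/3}$ and $k^{-1}$ ranges of any width. We also construct a spin-down with arbitrarily large circulation in which the flow energy passes entirely into quantum pressure and back. Finally, we prove that the best efficiency of a burst of bounded duration is $1-\Theta(\gamma^{2/3})$ for a small damping coefficient $\gamma$ and $\Theta(\gamma^{-2}\ln^2\gamma)$ for a large one. The upper bounds hold for the full nonlinear equation with any number of vortices, and dilute condensates attain both orders.
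\end{abstract}

\maketitle

\textit{Introduction:} The abrupt spin-ups of pulsars are usually attributed to superfluid vortices that unpin from the crust and hand their angular momentum to it~\cite{Anderson1975}. The Gross-Pitaevskii (GP) equation resolves both pinning and vortex cores, which has made it a standard model of this process~\cite{Warszawski2011,Verma2022,Liu2025}. Its kinetic energy has an incompressible part, a compressible part, and a quantum pressure part stored in density gradients~\cite{Nore1997}.

Sivakumar \textit{et al.}~\cite{Sivakumar2025} simulated the spin-down of a two-dimensional condensate with a crust potential. They reported that energy first moves from incompressible flow into quantum pressure and then returns, and they linked this secondary injection to Kolmogorov ($k^{-5/3}$) and Vinen ($k^{-1}$) spectra. The signal was weaker in a partially spun-down condensate with about 70 vortices. It peaked at an intermediate damping coefficient $\gamma$ and disappeared near $\gamma\approx10^{-2}$, a dependence that they left unexplained. A similar injection has since been reported in self-gravitating condensates~\cite{Sivakumar2026}. Both studies use the spectral decomposition of Bradley \textit{et al.}~\cite{Bradley2022}, whose cross terms integrate to zero over all wavenumbers and so do not by themselves give the amount of energy converted. Energy budgets that contain quantum pressure transfer terms are known~\cite{Tanogami2021,Helbig2026}, and merging condensates are known to form vortices~\cite{Scherer2007}. We know of no earlier determination of the attainable efficiency, or of its dependence on damping.

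In this Letter, we show that the injection can be complete, and we find the sharp order of the limit that damping places on it. Our examples use several established ideas. The fractional Talbot effect exchanges amplitude and phase patterns~\cite{Lohmann1990,Berry1996}. Rescaling to short distances carries linear vortex constructions over to the GP equation~\cite{Enciso2021}. A weak angular modulation can reverse a circulating state~\cite{GarciaRipoll2001,Watanabe2007,Brooks2021}, and sheared parabolic wells are isochronous~\cite{Landau}. The new results are the conversion theorems and the matching bounds, which apply to all solutions.

\textit{The Model:} We use the equation of Ref.~\cite{Sivakumar2025} on the plane,
\begin{align}\label{eq:gpe}
(\ii-\gamma)\partial_t\psi=H\psi\equiv\Big[-\tfrac12\nabla^2+V+g|\psi|^2+\tfrac12\Omega^2r^2-\Omega L_z\Big]\psi .
\end{align}
Here $g\ge0$, and the static potential $V\ge0$ includes the container and the crust. Time is measured from the end of the spin-down, so $\Omega=0$ for $t\ge0$. We consider strong solutions, for which $\psi$, $\nabla^2\psi$, $V\psi$ and $\partial_t\psi$ are continuous in time with values in $L^2$. The $L^2$ norm is written $\|\cdot\|$.

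Let $A=|\psi|$, $\mathbf j=\im(\psi^*\nabla\psi)$ and $\w=\mathbf j/A$, with $\w=0$ where $A=0$. Split $\w=\w^i+\w^c$ into divergence-free and curl-free parts. The energy is
\begin{align}\label{eq:energy}
E=E_i+E_c+E_q+\int\Big(VA^2+\frac g2A^4\Big),\qquad E_{i,c}=\tfrac12\|\w^{i,c}\|^2,\qquad E_q=\tfrac12\|\nabla A\|^2,
\end{align}
and it obeys $dE/dt=-2\gamma\|\partial_t\psi\|^2$. A real wave function describes a fluid at rest, all of whose kinetic energy is quantum pressure. For such an initial state we call $E_i(T)/E(0)$ the \emph{efficiency} of the injection at time $T$. It cannot exceed one.

We measure the duration of a burst against the trap period and the mean-field time by
\begin{align}\label{eq:Phi}
\Phi=1+\omega T+gT\sup_{\rr,\;0\le t\le T}|\psi|^2 ,
\end{align}
where $\omega$ is the Lipschitz constant of $\sqrt V$. This constant is finite for the crust of Ref.~\cite{Sivakumar2025}, and for its box once the step is smoothed. Fix $g$ and a bound $\Phi_0$. The \emph{optimal efficiency} $\eta(\gamma)$ is the supremum of $E_i(T)/E(0)$ over all $V$, $T$ and real initial states, of any norm, with $\Phi\le\Phi_0$.

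\textit{Results:} Our first result holds in a given potential. In particular it covers the box, the static crust and the coupling $g=800$ of Ref.~\cite{Sivakumar2025}.

\begin{theorem}[Complete conversion]\label{th:complete}
Let $V$ be bounded. Let $\chi\ge0$ be a nonzero smooth envelope with compact support in an open region where $V$ is smooth. Let $\mathbf U\neq0$ be a real, divergence-free, $2\pi$-periodic flow with finitely many Fourier modes, all with $k_1+k_2$ odd. Given $\epsilon>0$, for all sufficiently small $\gamma\ge0$ and sufficiently large $\lambda$, there is a real initial state of unit norm such that, at $T=\pi(1+\gamma^2)/\lambda^2$,
\begin{align}\label{eq:complete}
E_q(0)\ge(1-\epsilon)E(0),\qquad E_i(T)\ge(1-\epsilon)E(0),\qquad \|\w(T)-c\,\chi(\rr)\mathbf U(\lambda\rr)\|^2\le\epsilon E(0)
\end{align}
for some constant $c>0$.
\end{theorem}

The proof is in Appendix~\ref{app:A}. The parity condition keeps half of the wavevectors, so the coarse-grained spectrum remains free. Mode energies proportional to $|\mathbf k|^{-8/3}$ or $|\mathbf k|^{-2}$ give shell spectra $k^{-5/3}$ or $k^{-1}$ over as many decades as desired. These spectra are produced by dispersion. A Kolmogorov spectrum fed by quantum pressure therefore need not come from a cascade.

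The full sequence reported in Ref.~\cite{Sivakumar2025}, from flow to quantum pressure and back, can also be complete. Consider
\begin{align}\label{eq:LLL}
\psi(0)\propto(x+\ii y)^m e^{-\Omega_0r^2/2},\qquad \Omega_0=3m .
\end{align}
This state carries $m$ quanta of circulation and is concentrated near $r=1/\sqrt3$. It is a ground state of the rotating operator in Eq.~\eqref{eq:gpe} for $V=g=0$ and $\Omega=\Omega_0$.

\begin{theorem}[Spin-down cycle]\label{th:cycle}
For each large integer $m$ there is a smooth potential $V_m\ge0$, zero for $r\le1/\sqrt2$ and with a ring of $2m$ corrugations outside, that has the following property. Start from \eqref{eq:LLL}, stop the rotation at $t=0$, and set $T=2\pi(1+\gamma^2)/m$. Take the dilute limit $g\|\psi(0)\|^2\to0$, and then let $m\to\infty$ with $\gamma m\to\bar\gamma\in[0,\infty)$. Then
\begin{align}\label{eq:cycle}
\frac{(E_i,E_c,E_q)}{E(0)}\longrightarrow
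\begin{cases}
(1,\,0,\,0),& t=0,\\
(0,\,0,\,e^{-6\pi\bar\gamma}),& t=T,\\
(e^{-12\pi\bar\gamma},\,0,\,0),& t=2T .
\end{cases}
\end{align}
\end{theorem}

The corrugation Bragg-reflects the circulating flow. Halfway through the reversal the state is a standing wave, whose kinetic energy is all quantum pressure (see Appendix~\ref{app:B}). Large circulation alone thus does not weaken the injection. In this cycle the controlling parameter is the product $\gamma m$.

Our main result determines the loss that no choice of state or crust can avoid.

\begin{theorem}[Sharp damping law]\label{th:damping}
(a) For every $\Gamma>0$ there is $c>0$ such that, for $0<\gamma\le\Gamma$, every solution with $E_i(0)+E_c(0)\le cE(0)$ satisfies
\begin{align}\label{eq:weak}
E_i(T)\le\big(1-c\,\Phi^{-6}\gamma^{2/3}\big)E(0).
\end{align}
(b) There is an absolute constant $C$ such that, for $\gamma\ge2$, every solution with a real initial state satisfies
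\begin{align}\label{eq:strong}
E_i(T)\le C\,\Phi^2\,\gamma^{-2}\ln^2\gamma\;E(0).
\end{align}
(c) Both orders in $\gamma$ are attained. For every $g\ge0$ and every $\Phi_0$ above an absolute constant,
\begin{align}\label{eq:law}
1-\eta(\gamma)=\Theta(\gamma^{2/3})\quad(\gamma\to0),\qquad \eta(\gamma)=\Theta(\gamma^{-2}\ln^2\gamma)\quad(\gamma\to\infty).
\end{align}
The examples are dilute, and their initial energy is all quantum pressure in the dilute limit.
\end{theorem}

Here $\Theta$ denotes upper and lower bounds up to positive constants. The constants in (a) and (b) do not depend on the potential, the coupling or the number of vortices. Part (a) is proved in Appendix~\ref{app:C} and its sharpness in Appendix~\ref{app:B}. Strong damping is treated in Appendix~\ref{app:D}.

The following picture guides the proof of (a). Suppose that a flow of wavenumber $K$ holds all but a fraction $\delta$ of the energy in incompressible form. Its density and velocity are then nearly uniform over a distance $1/(K\sqrt\delta)$. Momentum travels at speed $K$, so setting such a patch in motion takes a time of at least $1/(K^2\sqrt\delta)$. Meanwhile damping removes energy at the rate $\gamma K^2$. Hence $\delta\gtrsim\gamma/\sqrt\delta$, which gives the exponent $2/3$.

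By Theorem~\ref{th:damping}, $\eta(\gamma)<1$ for every $\gamma>0$, while $\eta(\gamma)\to1$ as $\gamma\to0$. The best conversion is therefore obtained at vanishing damping. A maximum at positive $\gamma$, as seen in Ref.~\cite{Sivakumar2025}, must be specific to the chosen setup or diagnostic. At the other extreme, injection survives arbitrarily strong damping.

\textit{Summary and Conclusion:} We have proved that quantum pressure can be converted completely into incompressible flow in the GP glitch model. The flow can have a prescribed spectrum, and a complete cycle can follow the spin-down of arbitrarily large circulation. Damping limits the optimal efficiency according to Eq.~\eqref{eq:law}.

These results describe what Eq.~\eqref{eq:gpe} allows and forbids. They do not identify the mechanism at work in a particular simulation or in a star. The examples are specially prepared and dominated by kinetic energy: the eddies in Theorem~\ref{th:complete} are smaller than the healing length, and the other examples are dilute. Since $E(0)$ includes the interaction energy, Eq.~\eqref{eq:weak} says little about slow flow in a dense condensate. A corresponding law for that regime, with a chemical potential in the damping term and energy measured from the ground state, remains open, as does the optimal dependence on $\Phi$.

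\appendix

\section{Complete Conversion in a Given Potential}\label{app:A}

The field $\w$ depends nonlinearly on $\psi$, so we first control its response to errors.

\begin{lemma}\label{lem:stab}
If $\psi=\Psi+\zeta$ and $\kappa>0$, then both $\|\w_\psi-\w_\Psi\|$ and $\big\|\nabla|\psi|-\nabla|\Psi|\big\|$ are at most
\begin{align}
\|\nabla\zeta\|+2\kappa\|\zeta\|+2\big\|(|\nabla\Psi|-\kappa|\Psi|)_+\big\| .
\end{align}
If $|\w_\Psi|\le\kappa|\Psi|$, the last norm is at most $\big\|\nabla|\Psi|\big\|$.
\end{lemma}

\textit{Proof.} Almost everywhere, $\nabla|\psi|+\ii\w_\psi=(\psi^*/|\psi|)\nabla\psi$, and gradients vanish on the zero set. The phase factors of $\psi$ and $\Psi$ differ by at most $\min(2,2|\zeta|/|\Psi|)$. Multiply this by $|\nabla\Psi|\le\kappa|\Psi|+(|\nabla\Psi|-\kappa|\Psi|)_+$ and add $|\nabla\zeta|$. $\square$

Letting $\zeta\to0$ and then $\kappa\to\infty$ shows that $E_i$, $E_c$ and $E_q$ are continuous on $H^1$. We now prove Theorem~\ref{th:complete}.

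\textit{Target wave function.} Let $\mathbf d=(\pi,\pi)$. The parity condition says that $\mathbf U(\yy+\mathbf d)=-\mathbf U(\yy)$. Divide the half cell $(0,\pi)\times(0,2\pi)$ into small squares. Let $\mathbf U_j$ be the value of $\mathbf U$ at the center of square $j$, and let $0\le\chi_j\le1$ be a smooth cutoff supported inside that square. Set
\begin{align}
\varphi(\yy)=\sigma\sum_j\chi_j(\yy)\,e^{\ii\mathbf U_j\cdot\yy/\sigma},
\end{align}
and extend $\varphi$ to a smooth periodic function with $\varphi(\yy+\mathbf d)=\varphi^*(\yy)$. On the half cell, $\w_\varphi=\sum_j\chi_j\mathbf U_j$ and $\nabla|\varphi|=\sigma\sum_j\nabla\chi_j$. Choose the squares and cutoffs first and $\sigma>0$ afterwards. In this way $\w_\varphi-\mathbf U$ and $\nabla|\varphi|$ become as small as we wish in mean square over the cell. We now keep $\varphi$ fixed.

\textit{Real preimage.} The function $\re\varphi$ contains only modes with $k_1+k_2$ even, and $\im\varphi$ only modes with $k_1+k_2$ odd. The multiplier $e^{-\ii\pi|\mathbf k|^2/2}$ equals $(-1)^{k_1}$ on the former and $-\ii$ on the latter. Hence
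\begin{align}\label{eq:talbot}
f(\yy)=\re\varphi(y_1+\pi,y_2)-\im\varphi(\yy)\qquad\text{satisfies}\qquad e^{\ii\pi\nabla^2/2}f=\varphi .
\end{align}
In particular, $|\nabla f|^2$ and $|\nabla\varphi|^2$ have the same mean.

\textit{Nonlinear evolution.} Take $\psi(0)=\alpha\chi(\rr)f(\lambda\rr)$. The normalizing constant $\alpha$ has a positive limit as $\lambda\to\infty$. In the variables $\yy=\lambda\rr$ and $\tau=\lambda^2t/(1+\gamma^2)$, Eq.~\eqref{eq:gpe} reads
\begin{align}
\partial_\tau\psi=(\ii+\gamma)\big[\tfrac12\nabla_\yy^2-\lambda^{-2}(V+g|\psi|^2)\big]\psi .
\end{align}
Compare $\psi$ with $\alpha\chi(\yy/\lambda)e^{(\ii+\gamma)\tau\nabla^2/2}f$ for $0\le\tau\le\pi$. This function and its derivatives are bounded, and its support has area $O(\lambda^2)$. Its residual in the linear equation is $O(1/\lambda)$ pointwise, together with two derivatives, and so is $O(1)$ in $H^2(d\yy)$. The linear propagator is uniformly bounded on $H^2$, because $V$ is bounded and the graph norm of the generator is equivalent to the $H^2$ norm.

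While the error has $H^2$ norm at most a fixed $M$, it is also bounded pointwise, so the cubic term has $H^2$ norm at most $C_M/\lambda$. Duhamel's formula and continuity then keep the error $O(1)$ in $H^2(d\yy)$ up to $\tau=\pi$, for large $\lambda$. By Eq.~\eqref{eq:talbot}, in the original variables,
\begin{align}
\psi(T)=\Psi+\zeta,\qquad \Psi=\alpha\chi(\rr)\varphi(\lambda\rr),\qquad \|\nabla\zeta\|+\lambda\|\zeta\|=O(1+\gamma\lambda).
\end{align}

\textit{Energies.} For continuous periodic $G$, the quantity $\|\chi\,G(\lambda\rr)\|^2$ tends to $\|\chi\|^2$ times the mean of $|G|^2$. Thus $E(0)=E_q(0)+O(1)$, where $E_q(0)$ is of order $\lambda^2$, and the ratio of $2E_q(0)$ to $\|\alpha\lambda\chi\mathbf U(\lambda\rr)\|^2$ is as close to one as we wish. Lemma~\ref{lem:stab} with $\kappa=\lambda\max|\mathbf U|/\sigma$ gives
\begin{align}
\|\w(T)-\alpha\lambda\chi\,\w_\varphi(\lambda\rr)\|\le2\big\|\nabla|\Psi|\big\|+O(1+\gamma\lambda).
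\end{align}
By the choice of $\varphi$, this proves the first and third inequalities in \eqref{eq:complete} with $c=\alpha\lambda$. Finally, write $\mathbf U=\nabla^\perp S$ with $S$ periodic. Then $\lambda\chi\mathbf U(\lambda\rr)$ differs by $O(1)$ in $L^2$ from the divergence-free field $\nabla^\perp[\chi S(\lambda\rr)]$, which gives the second inequality. $\square$

\section{Spin-Down Cycle and Optimal States at Weak Damping}\label{app:B}

\textit{The potential.} Let $\beta$ be a smooth nondecreasing function with $\beta(s)+\beta(-s)=1$ that vanishes exactly for $s\le-1$. Parametrize the radius by
\begin{align}
r=R(s)=(1+s^2)^{-1/2}+2\int_{-\infty}^s\beta .
\end{align}
For $s\le0$ both contributions to $R'$ are nonnegative and they do not vanish together. For $s\ge0$ we have $2\beta\ge1$, while the first term has slope above $-1/2$. So $R$ is a diffeomorphism from $\mathbb R$ to $(0,\infty)$. The even part of $R'$ equals $1$. Define functions of $r$ by
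\begin{align}
\mathcal V=\frac{1+s^2}{2},\qquad \mathcal V_0=\mathcal V-\frac1{2r^2},\qquad D=\frac{\beta(2s)}{4R'(s)}\quad(s\le3),
\end{align}
and cut $D$ off smoothly for $3\le s\le4$. Then $\mathcal V_0$ vanishes for $r\le1/\sqrt2$, is positive beyond, and has a bounded second derivative. Hence $\sqrt{\mathcal V_0}$ is Lipschitz, by the inequality $(\mathcal V_0')^2\le2\mathcal V_0\sup|\mathcal V_0''|$. On the support of $D$, the function $\mathcal V_0$ has a positive lower bound. With $h=1/m$ and polar angle $\vartheta$, set
\begin{align}
V_m=h^{-2}\big[\mathcal V_0(r)+2hD(r)\cos2m\vartheta\big].
\end{align}
For large $m$ this is nonnegative and has $\omega=O(m)$. Thus $\omega T=O(1)$ for $T=2\pi h(1+\gamma^2)$ and $\gamma\le1$.

For fixed $m$ and $\gamma$, multiply the initial state by $\alpha\to0$. Then $\psi/\alpha$ converges to the linear solution in the graph norm, the energy ratios converge, and the last term of $\Phi$ tends to zero. We may therefore set $g=0$, so that
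\begin{align}
\psi(T)=e^{-2\pi(\ii+\gamma)P/h}\psi(0),\qquad P=-\tfrac12h^2\nabla^2+h^2V_m .
\end{align}
We measure errors in the form norm $\|\zeta\|_P^2=\langle\zeta,(1+P)\zeta\rangle$, which the evolution does not increase.

\textit{Reduction to one dimension.} On $L^2(dr)$ define
\begin{align}
P_\pm=-\frac{h^2}{2}\partial_r^2+\mathcal V-\frac{h^2}{8r^2}\pm hD,\qquad
J_+v=r^{-1/2}v\Big[\cos m\vartheta-\frac h4r^2D\cos3m\vartheta\Big],
\end{align}
and define $J_-$ in the same way with sines. Multiplication by $2\cos2m\vartheta$ sends $\cos m\vartheta$ to $\cos m\vartheta+\cos3m\vartheta$, and $\sin m\vartheta$ to $-\sin m\vartheta+\sin3m\vartheta$. The harmonic $3m$ has the extra centrifugal energy $4/r^2$, so the second term of $J_\pm$ cancels the coupling $hD$ to that harmonic.

What remains of $(PJ_\pm-J_\pm P_\pm)v$ is $h^2$ times a combination of $v$ and $hv'$, with uniformly smooth radial coefficients supported where $D$ is, and with harmonics up to $5m$. Its form norm is therefore at most $Ch^2(\|v\|+\|P_\pm v\|)$. Duhamel's formula gives
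\begin{align}\label{eq:intertwine}
\big\|e^{-2\pi\ii P/h}J_\pm v-J_\pm e^{-2\pi\ii P_\pm/h}v\big\|_P\le Ch(\|v\|+\|P_\pm v\|).
\end{align}

\textit{Radial revival.} We use the Bohr-Sommerfeld rule with subprincipal term~\cite{Ifa2018}. It applies to a smooth one-dimensional symbol $p_0+hp_1+O(h^2)$ on a compact energy interval in which each level set of $p_0$ is a single regular closed orbit. All eigenvalues in the interval satisfy
\begin{align}
\oint p\,dr-h\oint p_1\,dt=2\pi h(j+\tfrac12)+O(h^2),\qquad j\in\mathbb Z,
\end{align}
uniformly. We apply it on $[3/4,3]$. The ends $r\to0$ and $r\to\infty$ are classically forbidden and affect these eigenvalues only by exponentially small amounts.

At energy $\mathcal E$ the turning points are $s=\pm\sigma$, where $\sigma^2=2\mathcal E-1\le5$. The even parts of $R'$ and $DR'$ are $1$ and $1/8$ there, so
\begin{align}
\oint p\,dr=2\int_{-\sigma}^{\sigma}R'\sqrt{\sigma^2-s^2}\,ds=2\pi(\mathcal E-\tfrac12),\qquad
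\oint D\,dt=2\int_{-\sigma}^{\sigma}\frac{DR'\,ds}{\sqrt{\sigma^2-s^2}}=\frac\pi4 .
\end{align}
Consequently $e^{-2\pi\ii P_\pm/h}=(-1)^{m+1}e^{\mp\ii\pi/4}+O(h)$ on the spectral subspace of $[3/4,3]$.

Let $u\ge0$ be supported in $I=(1/2,1/\sqrt2)$, where $\mathcal V_0=D=0$ and $1<\mathcal V<2$. Suppose that $\|u\|=1$, that $\|P_\pm u\|=O(1)$, and that the spectral part of $u$ outside $[3/4,3]$ has form norm $O(\varrho)$. Then Eq.~\eqref{eq:intertwine} shows that $e^{-2\pi\ii P/h}$ acts as
\begin{align}\label{eq:revival}
r^{-1/2}u\,(c_+\cos m\vartheta+c_-\sin m\vartheta)\longmapsto(-1)^{m+1}e^{-\ii\pi/4}\,r^{-1/2}u\,(c_+\cos m\vartheta+\ii c_-\sin m\vartheta),
\end{align}
with an error $O(h+\varrho)$ in $\|\cdot\|_P$.

\textit{Proof of Theorem~\ref{th:cycle}.} The state \eqref{eq:LLL} has $(c_+,c_-)=(1,\ii)$. Its radial profile has width $O(\sqrt h)$ about a point where $\mathcal V=3/2$, and cutting it off inside $I$ makes an exponentially small change. Hence $\|(P_\pm-\frac32)u\|=O(\sqrt h)$. By the spectral theorem we may take $\varrho=\sqrt h$, and the damping factor $e^{-2\pi\gamma P/h}$ acts as the scalar $e^{-3\pi\bar\gamma}$ up to $o(1)$ in form norm.

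Apply Eq.~\eqref{eq:revival} twice. Up to constant phases and errors $o(1)$, the states at $t=0,T,2T$ are $r^{-1/2}u$ times
\begin{align}
e^{\ii m\vartheta},\qquad e^{-3\pi\bar\gamma}(\cos m\vartheta-\sin m\vartheta),\qquad e^{-6\pi\bar\gamma}e^{-\ii m\vartheta}.
\end{align}
Their kinetic energies are of order $m^2$, in the ratio $1:e^{-6\pi\bar\gamma}:e^{-12\pi\bar\gamma}$. The first and third states have divergence-free $\w$ and $E_q=O(m)$, and Lemma~\ref{lem:stab} applies to them with $\kappa=2m$. The second state is real. For it we take $\kappa=Mm$, which makes the last norm in the lemma $O(\sqrt m+m/\sqrt M)$. Letting $m\to\infty$ and then $M\to\infty$ gives Eq.~\eqref{eq:cycle}. $\square$

\textit{Sharpness at weak damping.} Now fix a normalized $0\le u\in C_c^\infty(I)$, independent of $m$. Since $(P_\pm-\mathcal V)(e^{\ii t\mathcal V}u)=O(h^2(1+t^2))$, Duhamel's formula and Fourier inversion give $G(P_\pm)u=G(\mathcal V)u+O(h^2)$ for every $G\in C_c^\infty$. Apply this to $G(\mathcal E)$ and $\mathcal EG(\mathcal E)$, with $G=1$ on $[1,2]$ and $G$ supported in $[3/4,3]$. It follows that $\varrho=h^2$ is admissible.

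Choose $m=\lceil\gamma^{-1/3}\rceil$ and $\psi(0)=r^{-1/2}u(\cos m\vartheta+\sin m\vartheta)$. Then $E(0)=E_q(0)$ is of order $m^2$. The damping factor changes the state by at most $2\pi\gamma m\|P\psi(0)\|_P=O(h^2)$. So, up to a constant phase,
\begin{align}
\psi(T)=r^{-1/2}u\,e^{\ii m\vartheta}+\zeta,\qquad\|\zeta\|_P=O(h).
\end{align}
Lemma~\ref{lem:stab} with $\kappa=2m$ gives $E_q(T)+E_c(T)=O(1)$. The potential energy is $\int V_m|\zeta|^2=O(1)$. The dissipated energy is at most $4\pi\gamma m^3\|P\psi(0)\|^2=O(1)$. Equation~\eqref{eq:energy} now yields $E_i(T)\ge E(0)-O(1)$. Therefore $1-\eta(\gamma)\le Cm^{-2}\le C\gamma^{2/3}$. $\square$

\section{Unavoidable Loss at Weak Damping}\label{app:C}

We prove Theorem~\ref{th:damping}(a). Rescale $\psi$ and $g$ so that $E(0)=1$, which leaves $\Phi$ unchanged. Suppose that $E_i(0)+E_c(0)\le\nu$ and $E_i(T)\ge1-\delta$, with $\nu>0$ and $0<\delta\le1$. Write $\varphi=\psi(T)$, and let $A$ and $\w$ refer to $\varphi$. The energy balance gives
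\begin{align}\label{eq:budget}
\|\nabla A\|^2+\int VA^2+\gamma\int_0^T\|\partial_t\psi\|^2dt\le2\delta,\qquad \int\big(|\nabla\psi|^2+g|\psi|^4\big)\le2 .
\end{align}
For a constant $L\ge1$, to be fixed at the end, define
\begin{align}\label{eq:scales}
K^2=\frac\Phi T\Big(1+\frac\delta\gamma\Big),\qquad \ell=LKT,\qquad \epsilon=K\ell\sqrt\delta=L\Phi\Big(1+\frac\delta\gamma\Big)\sqrt\delta .
\end{align}
Then $K^2T\ge1$, $K\ell\ge1$ and $K^2T\delta\le\epsilon$. We assume that $\epsilon$ is small and show that $\Phi^2\epsilon$ cannot be small. Constants implied by $\lesssim$ depend only on $\Gamma$.

\textit{Step 1: Dissipation bounds the wavenumber.} The $L^2$ distance between two solutions grows at a rate of at most $3g\sup|\psi|^2\le3\Phi/T$. Applied to time translates of $\psi$, this gives $\|\partial_t\psi(T)\|\le e^3\|\partial_t\psi(t)\|$ for $0\le T-t\le T/\Phi$. Average the square over that interval and use Eq.~\eqref{eq:budget}. The result is
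\begin{align}\label{eq:K}
\|H\varphi\|^2=(1+\gamma^2)\|\partial_t\psi(T)\|^2\lesssim\frac{\Phi\delta}{\gamma T}\le K^2 .
\end{align}

\textit{Step 2: The incompressible flow varies slowly.} The next inequality needs no information on the zeros of $\varphi$.

\begin{lemma}\label{lem:flow}
For every real $S\in H^1$ and every $M>0$,
\begin{align}
\Big|\int\w\cdot\nabla^\perp S\Big|\le3M\|\nabla A\|\|\w\|+\frac{\|\nabla S\|}{\sqrt M}\Big(2\|S\|\|H\varphi\|+\|\nabla A\|\|\nabla S\|\Big)^{1/2}.
\end{align}
\end{lemma}

\textit{Proof.} Put $B=|S|/M$ and pair $H\varphi$ with the $H^1$ function $\varphi\min(1,B/A)$, whose modulus is at most $B$. Dropping the nonnegative terms in $V$ and $g$ leaves
\begin{align}
\int\big[\nabla\min(A,B)\cdot\nabla A+\min(1,B/A)|\w|^2\big]\le2\|B\|\|H\varphi\| .
\end{align}
Hence
\begin{align}\label{eq:lowdensity}
\int_{A<B}|\w|^2\le2\|B\|\|H\varphi\|+\|\nabla A\|\|\nabla B\| .
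\end{align}

Split $S=S_1+S_2$, where $S_1$ is $S$ truncated to the interval $[-MA,MA]$. Since $\nabla\times\mathbf j=2\nabla A\times\w$, the field $\mathbf j/(A+\sigma)$ has curl at most $2|\nabla A||\w|/(A+\sigma)$ in modulus. It tends to $\w$ in $L^2$ as $\sigma\downarrow0$. Integration by parts therefore gives $|\int\w\cdot\nabla^\perp S_1|\le2M\|\nabla A\|\|\w\|$. The gradient of $S_2$ vanishes almost everywhere outside $\{A<B\}$ and is bounded by $|\nabla S|+M|\nabla A|$. The Cauchy-Schwarz inequality and Eq.~\eqref{eq:lowdensity} complete the proof. $\square$

Let $\nabla^\perp S$ be the part of $\w^i$ with wavenumbers above $1/\ell$. Then $\|\nabla S\|\lesssim1$, $\|S\|\lesssim\ell$ and $\int\w\cdot\nabla^\perp S=\|\nabla S\|^2$. The lemma with $M=\sqrt{\epsilon/\delta}$ gives
\begin{align}
\|\nabla S\|^2\lesssim M\sqrt\delta+(K\ell/M)^{1/2}\lesssim\epsilon^{1/4}.
\end{align}
Let $0\le\chi\le1$ be a fixed smooth radial cutoff, rescaled to a disk of radius $\ell$, and put $\rho=\chi^4/\int\chi^4$. Convolution with $\rho$ multiplies modes with $k\le1/\ell$ by at least $\cos1>1/2$. Since $\|\w^i\|^2\ge2(1-\delta)$ and $\delta\le\epsilon^2$, for small $\epsilon$ we obtain
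\begin{align}\label{eq:coarse}
\|\rho*\w\|^2\ge\tfrac14 .
\end{align}

\textit{Step 3: Choice of a disk.} By Eqs.~\eqref{eq:budget} and \eqref{eq:K}, the function
\begin{align}
F=\frac{|\nabla A|^2+VA^2}{\delta}+\frac{|H\varphi|^2}{K^2}+\frac{|\w_{\psi(0)}|^2}{\nu}+\int_0^T\Big(\frac{|\nabla\psi|^2+g|\psi|^4}{T}+\frac\gamma\delta|\partial_t\psi|^2\Big)dt
\end{align}
satisfies $\int F\lesssim1$. Let $\langle\cdot\rangle$ denote the mean over a disk of radius $\ell$, and write $[f]=\langle|f|^2\rangle^{1/2}$. The integral of $\langle F\rangle$ over all centers equals $\int F$. By Eq.~\eqref{eq:coarse} there is therefore a center at which
\begin{align}\label{eq:good}
W\equiv|\rho*\w|>0,\qquad\langle F\rangle\lesssim W^2 .
\end{align}
Take this point as the origin. Let $\mathbf e$ be the direction of $\rho*\w$ there, and let $a=\langle A\rangle$.

Poincar\'e's inequality gives $[A-a]\lesssim\ell\sqrt\delta\,W=\epsilon W/K$. Pairing $H\varphi$ with $\rho\varphi$ gives
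\begin{align}
W^2\le\int\rho|\nabla\varphi|^2\le2\re\int\rho\varphi^*H\varphi-\int A\nabla A\cdot\nabla\rho\lesssim(a+\epsilon W/K)KW .
\end{align}
Hence $W\lesssim Ka$. With $b=\ell\sqrt\delta\,W/a$, we have $b\lesssim\epsilon$ and $[A-a]\lesssim ab$. So the local momentum $p(t)=\int\rho\,\mathbf j\cdot\mathbf e$ has the final value
\begin{align}\label{eq:pT}
p(T)=aW+\int\rho(A-a)\,\w\cdot\mathbf e\ge\tfrac12aW .
\end{align}

\textit{Step 4: This momentum cannot arrive in time.} Write Eq.~\eqref{eq:gpe} as $\ii\partial_t\psi=H\psi+\gamma\partial_t\psi$. The continuity equation gives $|\frac d{dt}[\chi\psi]|\lesssim[\nabla\psi]/\ell+\gamma[\partial_t\psi]$. Integrating back from $T$ and using Eq.~\eqref{eq:good}, we find
\begin{align}\label{eq:mass}
[\chi\psi(t)]\lesssim a+TW/\ell+\sqrt{\gamma\delta T}\,W\lesssim a\qquad(0\le t\le T).
\end{align}
In particular, $|p(0)|\lesssim\sqrt\nu\,aW$. With $\partial=\mathbf e\cdot\nabla$, the momentum balance is
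\begin{align}\label{eq:momentum}
\frac{dp}{dt}={}&\int\Big(\re(\partial\psi^*\nabla\psi)\cdot\nabla\rho+\frac g2|\psi|^4\partial\rho+\frac14\nabla|\psi|^2\cdot\nabla\partial\rho\Big)\nonumber\\
&+\gamma\re\int\partial_t\psi^*\,(2\rho\,\partial\psi+\psi\,\partial\rho)-\int\rho|\psi|^2\partial V .
\end{align}
The first and second derivatives of $\rho$ contain a factor $\chi$, so Eq.~\eqref{eq:mass} controls each undifferentiated $\psi$. By Eq.~\eqref{eq:good}, the time integrals of the first line and of the damping term are bounded by constants times
\begin{align}
\frac{TW^2}{\ell}+\frac{TaW}{\ell^2}\lesssim\frac{aW}L\qquad\text{and}\qquad\sqrt{\gamma\delta T}\,W\Big(W+\frac a\ell\Big)\lesssim\sqrt\epsilon\,aW,
\end{align}
respectively.

It remains to bound the pinning force. Put $Q=\min(\sqrt V,1/\ell)$. By Chebyshev's inequality, $\{A<a/2\}$ fills a fraction $O(b^2)$ of the disk. Therefore
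\begin{align}
[Q]\lesssim[\sqrt VA]/a+b/\ell\lesssim b/\ell .
\end{align}
It follows that $\{\sqrt V>1/\ell\}$ also fills a fraction $O(b^2)$. Every point of the disk is then within a distance $O(b\ell)$ of a point where $\sqrt V\le1/\ell$. So $\sqrt V\le Q+C\omega b\ell$ throughout the disk.

We also have $|\nabla V|\le2\omega\sqrt V$. Ladyzhenskaya's inequality $\int|f|^4\lesssim\|f\|^2\|\nabla f\|^2$, applied to $f=\chi\psi$, gives $[\chi^2|\psi|^2]\lesssim a(a+\ell[\nabla\psi])$, where we use Eq.~\eqref{eq:mass} and the Poincar\'e inequality $[\psi]\lesssim[\chi\psi]+\ell[\nabla\psi]$. Consequently
\begin{align}
\int_0^T\!\!\int\rho|\psi|^2|\nabla V|\lesssim\omega T\frac b\ell\,a(a+\ell W)+\omega^2Tb\ell a^2\lesssim\big(\omega T+L\omega^2T^2\big)\epsilon\,aW\lesssim L\Phi^2\epsilon\,aW .
\end{align}

\textit{Conclusion.} Integrate Eq.~\eqref{eq:momentum} and compare with Eq.~\eqref{eq:pT}:
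\begin{align}
1\lesssim\sqrt\nu+L^{-1}+\sqrt\epsilon+L\Phi^2\epsilon .
\end{align}
Fix $\nu$ small and $L$ large, depending only on $\Gamma$. Then $\Phi^2\epsilon\gtrsim1$, and this also holds if $\epsilon$ is not small. By Eq.~\eqref{eq:scales}, $\Phi^3(1+\delta/\gamma)\sqrt\delta\gtrsim1$. If $\delta\le\gamma$, this gives $\delta\gtrsim\Phi^{-6}$. Otherwise it gives $\delta\gtrsim\Phi^{-2}\gamma^{2/3}$. Both imply Eq.~\eqref{eq:weak}. $\square$

\section{Energy Injection at Strong Damping}\label{app:D}

\textit{Removing a gradient.} Write $\psi=a+\ii b$ with $a$ and $b$ real, so that $\w=(a\nabla b-b\nabla a)/A$. Define $G=-b\arsinh z$, where $z$ is $a/|b|$ truncated to $[-\gamma,\gamma]$, and set $G=0$ where $b=0$. This is a Lipschitz function of $(a,b)$, so $G\in H^1$. Differentiation gives, almost everywhere,
\begin{align}\label{eq:gradient}
\w-\nabla G=
\begin{cases}
\arsinh(a/|b|)\,\nabla b,&|a|<\gamma|b|,\\
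\big(a/A+\sgn(a)\arsinh\gamma\big)\nabla b-(b/A)\nabla a,&\text{otherwise}.
\end{cases}
\end{align}
In the second case $|b|/A\le1/\gamma$. A gradient has no divergence-free part, so
\begin{align}\label{eq:log}
\|\w^i\|\le(1+\arsinh\gamma)\|\nabla b\|+\|\nabla a\|/\gamma .
\end{align}

\textit{Proof of Theorem~\ref{th:damping}(b).} Let $H_0=-\nabla^2/2+V$ and $\tau=T/(1+\gamma^2)$. For real initial data, the linear solution has imaginary part $-e^{-\gamma\tau H_0}\sin(\tau H_0)\psi(0)$. We have $|e^{-\gamma x}\sin x|\le1/\gamma$ for $x\ge0$. The cubic term enters Duhamel's formula with a factor of modulus at most $1/\gamma$, and it obeys
\begin{align}
\|H_0^{1/2}(g|\psi|^2\psi)\|\le3g\sup|\psi|^2\sqrt{E(0)} .
\end{align}
Hence $\|H_0^{1/2}b(T)\|\le3\Phi\sqrt{E(0)}/\gamma$. Inserting this and $\|\nabla a\|^2\le2E(0)$ into Eq.~\eqref{eq:log} proves Eq.~\eqref{eq:strong}. $\square$

\textit{Sharpness.} Take $V=0$, $T=(1+\gamma^2)/\gamma$ and $\psi(0)\propto(4x-2)e^{-r^2/2}$. Pass to the dilute limit at each $\gamma$, as in Appendix~\ref{app:B}, so that $\Phi\to1$. Up to normalization,
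\begin{align}
\psi(T)=e^{\ii\nabla^2/(2\gamma)}a_0,\qquad a_0=(x-1)e^{-r^2/4}.
\end{align}
As $\gamma\to\infty$, we have $a\to a_0$ and $\gamma b\to b_0=\nabla^2a_0/2$, both pointwise and in $H^1$. The coefficient of $\nabla b$ in Eq.~\eqref{eq:gradient}, divided by $\ln\gamma$, is bounded and tends to $\sgn(a_0)$ wherever $a_0\ne0$. By dominated convergence,
\begin{align}
\frac{\gamma}{\ln\gamma}(\w-\nabla G)\longrightarrow\sgn(x-1)\nabla b_0\qquad\text{in }L^2 .
\end{align}
The curl of the limit is $2\delta(x-1)\,\partial_yb_0$, where $\delta$ is the Dirac distribution. It is nonzero because $b_0(1,y)=-\frac12e^{-(1+y^2)/4}$ is not constant. The limit thus has a nonzero divergence-free part, and $E_i(T)/E(0)\ge c\,\gamma^{-2}\ln^2\gamma$ for large $\gamma$. This completes the proof of Theorem~\ref{th:damping}(c). $\square$

\end{document}
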